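\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,enumerate,tikz,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{theo}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\web}{\Gamma}
\newcommand{\one}{\mathbf{1}}
\newcommand{\rep}{\mathsf{Rep}}
\newcommand{\blFoam}{\mathsf{blFoam}}
\newcommand{\tSSoe}{\widetilde{\mathsf{SSoe}}}
\DeclareMathOperator{\HOM}{HOM}
\DeclareMathOperator{\Col}{Col}
\DeclareMathOperator{\wt}{wt}

\title{A state sum approach to foams and Soergel bimodules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This note gives an elementary proof of the theorem of Khovanov, Robert and
Wagner that braid-like foams and singular Soergel bimodules of type A form
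equivalent 2-categories. The proof works directly with the foam evaluation
formula.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Soergel bimodules of type $\mathsf A$ are the algebraic input of triply graded
link homology \cite{Kho07}, while foams are the topological input of
$\mathfrak{gl}_N$ link homology. The two have long been compared. Elias and
Khovanov \cite{EK10} described maps of Bott--Samelson bimodules by planar
diagrams, Mackaay and Vaz \cite{MV10} turned these diagrams into foams, and
Wedrich \cite{Wed19} constructed a 2-functor from ladder-like foams to singular
Soergel bimodules.

Robert and Wagner found a state sum which evaluates closed foams \cite{RW20a}.
It defines a relation on braid-like foams, called $\infty$-equivalence, and a
2-functor $\rep$ from the resulting 2-category to that of singular
Bott--Samelson bimodules \cite{RW20b}. Khovanov, Robert and Wagner
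\cite{KRW26} recently proved that $\rep$ is a 2-equivalence. We give a simpler
proof of their result, which is Theorem~\ref{thm:main} below. Its content is
the following.

\begin{theo}
The maps between two singular Bott--Samelson bimodules correspond bijectively,
through $\rep$, to the $\infty$-equivalence classes of linear combinations of
braid-like foams between the associated webs.
\end{theo}

The proof in \cite{KRW26} rests on three substantial results. The first is the
categorified MOY calculus of \cite{RW20a}, including the square relation with
rungs of arbitrary thickness. The second is the Queffelec--Rose algorithm for
annular webs \cite{QR18}. The third is a normal form for annular foams
\cite{QRS18}, which comes from the computation of the trace of categorified
quantum groups \cite{BHLW17}. None of them is needed here. We start from the
definitions, and we assume no relation between foams.

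The argument goes as follows. A colored braid-like foam is a union of disks,
and its contribution to the state sum is a simple product. When the disks carry
distinct pigments, the sums of these products are the matrix entries of $\rep$.
For injectivity one must also control the colorings in which a pigment is
repeated. This is done by an observation on central elements of bimodules,
Lemma~\ref{lem:central}, which takes the place of the trace computation. For
surjectivity, Lagrange interpolation and one $2\times2$ computation reduce the
question to bimodules generated by one element, where it is immediate.

Several ideas are borrowed. Bending foams, and hence treating webs cyclically,
is the first step of \cite{KRW26}. Evaluating a bimodule on colorings is the
usual localization of Soergel bimodules, see \cite{EW16}. The maps in the proof
of Lemma~\ref{lem:maps} are the standard ones \cite{Wed19,RW20b,BPRW22}, and
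Lemma~\ref{lem:local} consists of small cases of the categorified MOY calculus.
Thick edges are expressed through thin ones in \cite{Eli16}. Our reduction of
cyclic words is a variant of the argument used for the Markov trace
\cite{Jon87}, and for webs in \cite{Wu08,Ras15}. Finally, surjectivity has
earlier counterparts for categorified quantum groups \cite{Web15} and for
singular Soergel diagrams \cite{EKLP24}, which we do not use.

Section~\ref{sec:foams} computes the state sum on braid-like foams.
Section~\ref{sec:soergel} describes singular Soergel bimodules as functions on
colorings. Section~\ref{sec:2E} proves the equivalence.

\subsection*{Conventions}
The definitions are those of \cite{KRW26}. In particular the scalars are $\QQ$
and no Karoubi completion is taken. We fix the total thickness $k\geq1$, the
case $k=0$ being trivial. Positions with the same underlying composition of $k$
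are canonically isomorphic, so we only record the composition. Grading shifts
are omitted, and $\HOM$ denotes 2-morphisms of all degrees. Webs are read from
left to right, and $\web\web'$ is $\web$ followed by $\web'$. Foams are read
from bottom to top. For disjoint sets of indices $I$ and $J$, we put
\[
\Delta(I,J)=\prod_{i\in I,\ j\in J}(X_i-X_j).
\]

\section{Webs and foams}\label{sec:foams}

\subsection{Webs}

A \emph{bl-web} (braid-like web) is a planar trivalent graph directed from left
to right, whose edges have positive integer thicknesses. At each vertex two
\emph{thin} edges merge into a \emph{thick} one or split from it, and thickness
is conserved. A generic cross-section is a composition of $k$, whose parts we
list from \emph{front} to \emph{back}. We describe a bl-web by its successive
cross-sections. For instance $(2)\to(1,1)\to(2)$ is a digon. The identity web
of a composition $p$ is $\one_p$, and $\web^\dagger$ is $\web$ read backwards.

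An \emph{$N$-coloring} of $\web$ gives each edge of thickness $n$ a set of $n$
\emph{pigments} from $\{1,\dots,N\}$, in such a way that at each vertex the
color of the thick edge is the disjoint union of those of the thin edges. The
pigments then trace $k$ paths across $\web$, and paths with the same pigment
are disjoint. The coloring is \emph{generic} if $N=k$ and the $k$ paths have
distinct pigments. Let $\Col(\web)$ be the set of generic colorings.

\subsection{Foams}

A \emph{foam} consists of oriented facets, each with a thickness $n$ and a
decoration by a symmetric polynomial in $n$ variables. Along a \emph{binding},
two thin facets meet a thick one. The binding is oriented as the boundary of
the thin facets, and the three facets are cyclically ordered (by the left-hand
rule for embedded foams). At a \emph{singular vertex}, four bindings and six
facets meet as in the cone over the 1-skeleton of a tetrahedron.

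Write the cube as the product of a square $\square$ and a front-to-back
interval, the \emph{depth}. A \emph{bl-foam} is a foam in the cube which is
transverse to the depth direction and whose boundary consists of bl-webs lying
over the four sides of $\square$. Thus its facets project to $\square$ by
orientation-preserving local diffeomorphisms. Along a binding, the thin facets
lie over one side and the thick facet over the other. The bl-foam is of
\emph{morphism type}, written $F\colon\web_0\to\web_1$, if it has $\web_0$ at
the bottom, $\web_1$ at the top, and vertical segments on the left and right.

Every bl-foam of morphism type is isotopic to a vertical composite of
\emph{basic foams} (compare \cite{QRSW22}). These are:
\begin{itemize}
\item traces of isotopies of bl-webs, and decorated identities;
\item \emph{associativity} foams, which pass between the two ways of merging,
or of splitting, three edges;
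\item the \emph{digon-cup} and the \emph{digon-cap}, which create and remove a
digon $(m+n)\to(m,n)\to(m+n)$;
\item the \emph{zip}, which replaces two parallel edges by
$(m,n)\to(m+n)\to(m,n)$, and its reverse, the \emph{unzip}.
\end{itemize}
This is general position in $\square$. The height has no critical point on a
facet. The bindings at a singular vertex bound four sectors. Deform $\square$
until these lie to the left, below, to the right and above, with the thickest
facet on the left; this gives an associativity foam. After a perturbation, the
remaining events are isolated maxima and minima of bindings, with the thick
facet above or below. They give the last four basic foams.

Sweeping $\web$ through a half-turn in $\square$ gives units and counits which
make $\web$ and $\web^\dagger$ biadjoint, the zigzag identities being
isotopies. For $\web_0,\web_1\colon p\to p'$, this yields the \emph{bending}
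isomorphisms
\begin{equation}\label{eq:bend}
\begin{split}
\HOM(\web_0,\web_1)&\cong\HOM(\one_p,\web_1\web_0^\dagger)\\
&\cong\HOM(\web_0\web_1^\dagger,\one_p)
\cong\HOM(\web_1^\dagger\web_0,\one_{p'}).
\end{split}
\end{equation}
Any 2-functor preserves adjunctions, and therefore commutes with bending.

\subsection{State sums and \texorpdfstring{$\infty$}{infinity}-equivalence}

An $N$-coloring $c$ of a foam $G$ is defined as for webs, with facets in place
of edges. Let $P(G,c)$ be the product of the decorations, each evaluated on the
variables $X_i$ indexed by the color of its facet. Let $G_i$ be the union of
the facets containing the pigment $i$, and $G_{ij}$ the union of those
containing exactly one of $i$ and $j$.

If $G$ is closed, then $G_i$ and $G_{ij}$ are closed orientable surfaces, and
$G_i\cap G_j$ is a surface bounded by oriented circles made of bindings. For
$i<j$, such a circle is \emph{positive} if the cyclic order around it is: thin
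facet containing $i$, thin facet containing $j$, thick facet. Let
$\theta^+_{ij}$ be the number of positive circles. The evaluation of
\cite{RW20a} is $\tau_N(G)=\sum_c\tau_N(G,c)$, where
\begin{equation}\label{eq:RW}
\tau_N(G,c)=(-1)^{\sum_i i\chi(G_i)/2}\,P(G,c)
\prod_{i<j}\frac{(-1)^{\theta^+_{ij}}}{(X_i-X_j)^{\chi(G_{ij})/2}}.
\end{equation}
A linear combination $F$ of foams with boundary $W$ is
\emph{$\infty$-equivalent to zero} if $\tau_N(H\cup F)=0$ for every $N$ and
every foam $H$ with boundary $-W$. The 2-category $\blFoam_k$ has compositions
of $k$ as objects and direct sums of shifted bl-webs as 1-morphisms. Its
2-morphisms are matrices of linear combinations of bl-foams of morphism type,
taken up to $\infty$-equivalence.

Now let $c$ be an $N$-coloring of a bl-foam $F$. Each $F_i$ is a covering of
$\square$, hence a disjoint union of disks. We call these disks \emph{sheets}.
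There are $k$ of them in all, and $c(a)$ denotes the pigment of the sheet $a$.

\begin{dfn}
For two sheets $a$ and $b$, let $U_{ab}\subseteq\square$ be the closure of the
region over which $a$ is strictly in front of $b$, and let $U^t_{ab}$ be its
intersection with the top side. The \emph{weight} of $c$ is
\[
\wt(F,c)=P(F,c)\prod_{(a,b)}
\bigl(X_{c(a)}-X_{c(b)}\bigr)^{\chi(U^t_{ab})-\chi(U_{ab})},
\]
the product being over ordered pairs of sheets with different pigments. For an
$N$-coloring $\gamma$ of $\partial F$, let $Z(F,\gamma)$ be the sum of the
weights of the colorings of $F$ which extend $\gamma$. We extend $Z$ linearly
in $F$.
\end{dfn}

\begin{lem}\label{lem:weights}
Weights are multiplicative under vertical and horizontal composition, and do
not change when parallel undecorated facets are added in front or behind. A zip
has weight $\Delta(I,J)$ and a digon-cap has weight $\Delta(I,J)^{-1}$, where
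$I$ and $J$ color the front and back thin facets. The other undecorated basic
foams have weight $1$.
\end{lem}

\begin{proof}
The exponents are additive under both compositions, by additivity of $\chi$.
If $a$ or $b$ lies in an added facet, then $U_{ab}$ is empty or is $\square$,
and the exponent is $0$. In the local model of a basic foam, each non-empty
$U_{ab}$ is a disk. It meets the top in two intervals for the zip, in none for
the digon-cap, and in one otherwise.
\end{proof}

All bindings of bl-foams look alike up to a rotation about the depth axis. So
whether a binding is positive for $i<j$ depends only on which of the two
pigments is in front. We name the two ends of the depth axis so that positive
means that \emph{$j$ is in front of $i$}.

\begin{lem}\label{lem:factor}
Let $W$ be the boundary of a bl-foam and $H$ a foam with boundary $-W$. For
each $N$-coloring $h$ of $H$ there is a non-zero rational function $\kappa_h$,
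independent of the decorations of $H$, such that every bl-foam $F$ with
boundary $W$ satisfies
\[
\tau_N(H\cup F)=\sum_h\kappa_h\,P(H,h)\,Z(F,h|_W).
\]
In particular, a linear combination $F$ of bl-foams with $Z(F,\gamma)=0$ for
all $N$ and all $\gamma$ is $\infty$-equivalent to zero.
\end{lem}

\begin{proof}
Let $c$ be a coloring of $F$ which agrees with $h$ on $W$, and put $G=H\cup F$.
We compare \eqref{eq:RW} with $\wt(F,c)$. Call a quantity \emph{fixed} if it
depends only on $h$ and the undecorated foam $H$. The boundaries of the sheets,
their pigments, and the sets $U_{ab}\cap\partial\square$ are fixed. So is
$\chi(G_i)$, since $G_i$ is obtained by capping off $H_i$ with disks.

Let $i<j$. Put $U=\bigsqcup U_{ab}$ and $V=\bigsqcup U_{ba}$, where $a$ and $b$
run over the sheets of pigments $i$ and $j$ respectively. For each such pair,
the disk $a$ is cut into $a\cap b$ and copies of $U_{ab}$ and $U_{ba}$, along
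circles and along arcs whose set of endpoints is fixed. Hence
$\chi(a\cap b)+\chi(U_{ab})+\chi(U_{ba})$ is fixed. We have
$F_i\cap F_j=\bigsqcup a\cap b$ and
$\chi(G_{ij})=\chi(G_i)+\chi(G_j)-2\chi(G_i\cap G_j)$. Therefore
\[
\chi(G_{ij})/2=\chi(U)+\chi(V)+\text{fixed}.
\]

The positive bindings in $F$ form an oriented 1-manifold $C$, namely the part
of $\partial V$ which does not run along $\partial\square$. Its arcs define a
bijection $\lambda$ from a fixed set of initial points to a fixed set of
terminal points. Closing up $C$ inside $H$ gives $\theta^+_{ij}$ circles.
Closing it up along $\partial\square$ gives $\partial V$, which has $\chi(V)$
components modulo $2$. The two closings define fixed bijections $\eta$ and
$\eta'$ from terminal to initial points, and the circles through these points
are the cycles of $\eta\lambda$ and of $\eta'\lambda$. The signs of these two
permutations have a fixed ratio. Therefore
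\[
\theta^+_{ij}\equiv\chi(V)+\text{fixed}\pmod 2.
\]

Up to a fixed non-zero factor, the term of \eqref{eq:RW} indexed by $i<j$ is
thus $(X_i-X_j)^{-\chi(U)}(X_j-X_i)^{-\chi(V)}$. The numbers $\chi(U^t_{ab})$
are fixed too, so $\tau_N(G,h\cup c)=\kappa_hP(H,h)\wt(F,c)$ with $\kappa_h$
fixed and non-zero. Now sum over $c$ and $h$.
\end{proof}

\section{Soergel bimodules}\label{sec:soergel}

\subsection{Functions on colorings}

For $p=(k_1,\dots,k_\ell)$, let $A_p$ be the ring of polynomials in $k$
variables which are invariant under
$\mathfrak S_{k_1}\times\dots\times\mathfrak S_{k_\ell}$. For a bl-web
$\web\colon p\to p'$, let $B(\web)$ be the commutative ring generated by the
\emph{decorations} of its edges, that is, by the symmetric polynomials in $n$
variables on each edge of thickness $n$. The relations say that, at each
vertex, a symmetric polynomial on the thick edge equals the same polynomial in
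the variables of the two thin edges taken together.

The boundary edges make $B(\web)$ an $(A_p,A_{p'})$-bimodule. It is the
\emph{singular Bott--Samelson bimodule} of $\web$: a tensor product of
induction and restriction bimodules, one for each vertex. The rings $A_p$, the
direct sums of shifts of the $B(\web)$, and the bimodule maps form the
2-category $\tSSoe_k$.

An $N$-coloring $\gamma$ of $\web$ defines a ring homomorphism
$B(\web)\to\QQ[X_1,\dots,X_N]$, which we write $f\mapsto f(\gamma)$. The next
lemma lets us regard elements of $B(\web)$ as functions on $\Col(\web)$.

\begin{lem}\label{lem:functions}
The homomorphisms given by the generic colorings are linearly independent over
$K=\QQ(X_1,\dots,X_k)$, and their common kernel is zero.
\end{lem}

\begin{proof}
They are distinct, hence independent by Dedekind's lemma. They all restrict to
the same embedding of $\Lambda=A_{(k)}$ in $K$. So they define a surjection
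$K\otimes_\Lambda B(\web)\to K^{\Col(\web)}$. The ring $A_p$ is free over
$\Lambda$ of rank $k!/\prod_ik_i!$. Reading $\web$ from left to right, a split
$(m+n)\to(m,n)$ is a free extension of rank $\binom{m+n}{m}$, and a merge does
not change the ring. These numbers also count the choices in a generic
coloring. Thus $B(\web)$ is free over $\Lambda$ of rank $\#\Col(\web)$, and the
surjection is bijective.
\end{proof}

\subsection{About 2-morphisms}

If $c$ is a coloring of $F\colon\web_0\to\web_1$, we write $c_0$ and $c_1$ for
its restrictions to $\web_0$ and $\web_1$.

\begin{lem}\label{lem:maps}
There is a unique bimodule map $F_*\colon B(\web_0)\to B(\web_1)$ such that
\begin{equation}\label{eq:star}
(F_*f)(\gamma)=\sum_{c\,:\,c_1=\gamma}\wt(F,c)\,f(c_0)
\end{equation}
for all $f\in B(\web_0)$ and all generic colorings $\gamma$ of $\web_1$.
\end{lem}

\begin{proof}
The formula defines an operator on functions which commutes with the boundary
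decorations. By Lemma~\ref{lem:weights} it respects composition. So it suffices
to see that it sends $B(\web_0)$ into $B(\web_1)$ when $F$ is basic.

A decorated identity acts by multiplication. Isotopies, associativity foams,
digon-cups and unzips act by the evident ring homomorphisms. A digon-cap
replaces a decoration $g$ of the digon by $\sum g(X_I,X_J)/\Delta(I,J)$, summed
over the splittings $I\sqcup J$ of the thick color. This is a symmetric
polynomial, because its product with the Vandermonde determinant is an
antisymmetric polynomial. A zip puts the decorations of the two zipped edges on
the incoming thin edges and multiplies by $\prod(x-y)$, where $x$ runs over the
variables of the front incoming edge and $y$ over those of the back outgoing
edge. Indeed, this product evaluates to $\Delta(I,J)$ on the colorings which
extend over the zip, and to $0$ on the others.
\end{proof}

\subsection{About central elements}

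Let $\web\colon p\to p$. An element $f\in B(\web)$ is \emph{central} if the
left and right actions of $A_p$ agree on it. For example, $F_*1$ is central for
every $F\colon\one_p\to\web$.

\begin{lem}\label{lem:central}
Let $f\in B(\web)$ be central and $\gamma\in\Col(\web)$. Suppose that the
pigments $i$ and $j$ share an edge of $\web$, but end at different points of
the right boundary. Then $f(\gamma)$ vanishes when $X_i=X_j$.
\end{lem}

\begin{proof}
Exchange $i$ and $j$ everywhere to the right of a point of the shared edge.
This gives $\gamma'\in\Col(\web)$, and $f(\gamma)=f(\gamma')$ when $X_i=X_j$.
The colorings $\gamma$ and $\gamma'$ agree on the left boundary and differ on
the right one. So at least one of them colors the two boundaries differently.
On that coloring some $g\in A_p$ takes different values on the left and on the
right, and $gf=fg$ forces $f$ to vanish there.
\end{proof}

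\section{2-equivalence}\label{sec:2E}

\subsection{The representation 2-functor}

We recall the definition of $\rep$ from \cite{RW20b,KRW26}. On objects,
$\rep(p)=A_p$. For each $p$, fix a tree $Y_p\colon(k)\to p$. A bl-foam is of
\emph{element type} for $\web\colon p\to p'$ if it has $\one_{(k)}$ at the
bottom, $\web$ at the top, and the trees $Y_p$ and $Y_{p'}$ on the left and
right. The space $\rep(\web)$ consists of the linear combinations of these
foams, up to $\infty$-equivalence. The rings $A_p$ and $A_{p'}$ act by
decorations. A foam $F$ of morphism type acts by stacking on top, which defines
$\rep(F)$.

A foam of element type is \emph{tree-like} if its slices parallel to the left
face are trees and its decorations lie on facets meeting $\web$. One obtains
such a foam by following $\web$ from left to right: a split grows a fork at a
leaf, and a merge removes one after a reassociation of the tree. For a product
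$f$ of decorations of edges of $\web$, let $E_f$ be a tree-like foam decorated
by $f$. The first assertion below is how $\rep$ is given values in $\tSSoe_k$
in \cite{RW20b}; we obtain it along the way.

\begin{prop}\label{prop:rep}
The assignment $f\mapsto E_f$ is an isomorphism $B(\web)\cong\rep(\web)$. It
identifies $\rep(F)$ with $F_*$.
\end{prop}

\begin{proof}
Let $E$ be of element type. Its bottom edge has thickness $k$ and its sides are
trees. So the colorings of $\partial E$ are, up to renaming pigments, the
generic colorings of $\web$, and we view $Z(E)=Z(E,\cdot)$ as a function on
$\Col(\web)$. Sliding the two trees onto the top face does not change weights,
and gives a foam $E'\colon\one_{(k)}\to Y_p\web Y_{p'}^\dagger$. Hence
$Z(E)=E'_*1$ lies in $B(Y_p\web Y_{p'}^\dagger)=B(\web)$.

A generic coloring of $\web$ extends uniquely over $E_f$: in each slice, every
pigment follows the path from the root to its leaf. Two such paths never
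rejoin, so $U_{ab}$ retracts upwards onto $U^t_{ab}$. Thus $Z(E_f)=f$.

Now let $E$ be a linear combination. If $Z(E)=0$, then $E$ is
$\infty$-equivalent to zero by Lemma~\ref{lem:factor}. Conversely, suppose that
$E$ is $\infty$-equivalent to zero. Apply the same lemma with $N=k$ and with
$H$ the mirror image of $E_f$. It gives
$\sum_\gamma\kappa_\gamma f(\gamma)Z(E,\gamma)=0$ for all $f$, so $Z(E)=0$ by
Lemma~\ref{lem:functions}. Hence $Z\colon\rep(\web)\to B(\web)$ is an
isomorphism, inverse to $f\mapsto E_f$. Finally, $Z(\rep(F)E)=F_*Z(E)$ because
weights are multiplicative.
\end{proof}

\begin{thm}[Khovanov--Robert--Wagner]\label{thm:main}
The 2-categories $\blFoam_k$ and $\tSSoe_k$ are equivalent via $\rep$.
\end{thm}

\begin{proof}
Every object of $\tSSoe_k$ is some $A_p$, and every 1-morphism is a direct sum
of shifts of bimodules $B(\web)\cong\rep(\web)$. Since $\rep$ is additive and
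graded, the theorem reduces to the next lemma.
\end{proof}

\begin{lem}\label{lem:main}
For all bl-webs $\web_0,\web_1\colon p\to p'$, the map $F\mapsto F_*$ is a
bijection
\[
\HOM_{\blFoam_k}(\web_0,\web_1)\longrightarrow
\HOM_{\tSSoe_k}(B(\web_0),B(\web_1)).
\]
\end{lem}

\subsection{Proof of Lemma~\ref{lem:main}: injectivity}

Formula \eqref{eq:star} can fail when $\gamma$ is not generic: take an unzip,
$f=1$, and the same pigment on both strands. Centrality removes this
obstruction.

\begin{lem}\label{lem:nongeneric}
Let $\web_0,\web_1\colon p\to p$ and $F\colon\web_0\to\web_1$. If
$f\in B(\web_0)$ is central, then \eqref{eq:star} holds for every $N$ and every
$N$-coloring $\gamma$ of $\web_1$.
\end{lem}

\begin{proof}
Bimodule maps preserve central elements and weights are multiplicative, so we
may assume that $F$ is basic. Number the $k$ paths of $\gamma$. This gives a
generic coloring $\delta$ and a map
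$\varphi\colon\{1,\dots,k\}\to\{1,\dots,N\}$ with $\gamma=\varphi(\delta)$. The
map $\varphi$ is injective on the color of each edge of $\web_1$. Write
\eqref{eq:star} for $\delta$ and substitute $X_i\mapsto X_{\varphi(i)}$. The
left side becomes $(F_*f)(\gamma)$. On the right, consider the term of a
coloring $d$ of $F$ with $d_1=\delta$.

Suppose that $\varphi$ is injective on the color of every facet. Then
$c=\varphi(d)$ is an $N$-coloring with $c_1=\gamma$, and by
Lemma~\ref{lem:weights} the term becomes $\wt(F,c)f(c_0)$. Every $c$ with
$c_1=\gamma$ arises exactly once in this way, by numbering its sheets like
their top paths.

Otherwise, two pigments $i\neq j$ with $\varphi(i)=\varphi(j)$ share a facet.
Then $F$ is an unzip, since in the other basic foams the color of each facet is
contained in that of an edge of $\web_1$. So $\wt(F,d)=1$, and $i$ and $j$
share an edge of $\web_0$. They end at different boundary points, since they
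share no edge of $\web_1$. By Lemma~\ref{lem:central}, the term becomes $0$.
\end{proof}

To prove injectivity we may assume, by bending, that $\web_0=\one_p$. A
coloring of the boundary of a foam $F\colon\one_p\to\web_1$ is determined by
its restriction $\gamma$ to $\web_1$. Lemma~\ref{lem:nongeneric} with $f=1$
gives
\[
Z(F,\gamma)=(F_*1)(\gamma).
\]
Hence a linear combination $F$ with $F_*=0$ has $Z(F,\gamma)=0$ for all $N$ and
all $\gamma$. It is $\infty$-equivalent to zero by Lemma~\ref{lem:factor}.\qed

\subsection{Proof of Lemma~\ref{lem:main}: surjectivity}

A \emph{foam map} is a linear combination of maps $F_*$. We write
$\web\prec\web_1,\dots,\web_r$ if the identity of $B(\web)$ is a sum of
composites of foam maps $B(\web)\to B(\web_i)\to B(\web)$. This relation is
transitive, and it holds in both directions between webs which differ by
isotopy and associativity. By Lemma~\ref{lem:weights}, it persists when the
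webs are placed inside a larger web. It also persists when front and back are
exchanged, since this has the same effect on the factors $\Delta(I,J)$ as
changing the signs of all variables.

For $n\geq3$, consider the two webs of Figure~\ref{fig:square}:
\begin{align*}
D_n&\colon (n-1,1)\to(n)\to(n-1,1),\\
S_n&\colon (n-1,1)\to(n-2,1,1)\to(n-2,2)\to(n-2,1,1)\to(n-1,1).
\end{align*}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[font=\small,scale=0.9]
\begin{scope}
\draw (0,1) node[left]{$x$} .. controls +(0.6,0) and +(-0.5,0) .. (1.1,0.5);
\draw[thick] (0,0) .. controls +(0.6,0) and +(-0.5,0) .. (1.1,0.5);
\draw[very thick] (1.1,0.5) -- (1.9,0.5);
\draw[->] (1.9,0.5) .. controls +(0.5,0) and +(-0.6,0) .. (3,1)
  node[right]{$y$};
\draw[thick,->] (1.9,0.5) .. controls +(0.5,0) and +(-0.6,0) .. (3,0);
\end{scope}
\begin{scope}[xshift=5.5cm]
\draw[->] (0,1) node[left]{$x$} -- (5,1) node[right]{$y$};
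\draw[thick,->] (0,0) -- (5,0);
\draw[thick] (1.8,1) -- (3.2,1);
\draw (0.7,0) .. controls +(0.5,0) and +(-0.5,0) .. (1.8,1);
\draw (3.2,1) .. controls +(0.5,0) and +(-0.5,0) .. (4.3,0);
\node at (0.95,0.55) {$u$};
\node at (4.05,0.55) {$v$};
\node[above] at (2.5,0) {$I$};
\end{scope}
\end{tikzpicture}
\caption{Generic colorings of $D_n$ (left) and $S_n$ (right), with the front
drawn below. The letters $x,y,u,v$ are pigments with $\{u,x\}=\{v,y\}$, and $I$
consists of the other $n-2$ pigments.}
\label{fig:square}
\end{figure}

\begin{lem}\label{lem:local}
The following relations hold.
\begin{enumerate}[\upshape(a)]
\item $\one_{(n)}\prec\bigl((n)\to(n-1,1)\to(n)\bigr)$ for $n\geq2$.
\item $\bigl((2)\to(1,1)\to(2)\bigr)\prec\one_{(2)}$.
\item $D_n\prec S_n$ for $n\geq3$.
\item $S_3\prec D_3,\one_{(2,1)}$.
\end{enumerate}
\end{lem}

\begin{proof}
We compute with \eqref{eq:star} and Lemma~\ref{lem:weights}.

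(a) Create the digon, decorate its back edge by the $(n-1)$st power of its
variable, and remove the digon. By Lagrange interpolation, this multiplies by
$\sum_iX_i^{n-1}/\prod_{j\neq i}(X_j-X_i)=(-1)^{n-1}$.

(b) Let $z_1$ and $z_2$ be the front and back variables of the digon. The
digon-cap is the divided difference
$\partial f=(f(z_1,z_2)-f(z_2,z_1))/(z_1-z_2)$, the digon-cup is the inclusion,
and $f=\partial(z_1f)-z_2\,\partial f$.

(c) Define $\beta\colon S_n\to D_n$ as follows. Zip the two middle edges, of
thicknesses $n-2$ and $2$. On each side of the new edge, use associativity to
replace the cross-section $(n-2,2)$ by $(n-1,1)$. Then remove the two resulting
digons. Every generic coloring of $S_n$ extends uniquely over $\beta$, with
weight
\[
\frac{\Delta(I,\{u,x\})}{\Delta(I,\{u\})\,\Delta(I,\{v\})}
=\prod_{i\in I}\frac{X_i-X_x}{X_i-X_v}.
\]
Let $\alpha\colon D_n\to S_n$ be $\beta$ upside down. Its weights are all $1$.
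So $\beta_*\alpha_*$ multiplies the value at the coloring $(x,y)$ of $D_n$ by
the sum of the weights above over the colorings of $S_n$ with these $x$ and
$y$. If $x\neq y$, there is one such coloring. It has $v=x$, hence weight $1$.
If $x=y$, then $u=v$ is any pigment other than $x$, and
\[
\sum_{v\neq x}\ \prod_{i\neq x,v}\frac{X_i-X_x}{X_i-X_v}=1
\]
by Lagrange interpolation. Thus $\beta_*\alpha_*$ is the identity.

(d) Let $\pi\colon S_3\to\one_{(2,1)}$ unzip the back middle edge and remove
the resulting digon, and let $\iota$ be $\pi$ upside down. Exactly the
colorings with $x=y$ extend over $\pi$ and $\iota$, with respective weights
$\Delta(I,\{u\})^{-1}$ and $X_u-X_x$. We claim that
$\alpha_*\beta_*-\iota_*\pi_*$ is the identity. This is clear at colorings with
$x\neq y$. For a given $x=y$, let $u$ and $w$ be the other two pigments. Let
$f_u$ and $f_w$ be the values of $f\in B(S_3)$ at the two colorings, indexed by
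the pigment on the rungs. At the first one,
$(\alpha_*\beta_*-\iota_*\pi_*)f$ takes the value
\[
\frac{(X_w-X_x)f_u-(X_u-X_x)f_w}{X_w-X_u}
-(X_u-X_x)\frac{f_u-f_w}{X_w-X_u}=f_u.\qedhere
\]
\end{proof}

Call $\web\colon p\to p$ \emph{good} if every bimodule map $B(\web)\to A_p$ is
a foam map. By \eqref{eq:bend}, it is enough to show that all such webs are
good. Again by \eqref{eq:bend}, $\web\web'$ is good if and only if $\web'\web$
is, so webs may be rotated cyclically. Moreover, if
$\web\prec\web_1,\dots,\web_r$ and the $\web_i$ are good, then $\web$ is good:
compose a given map with the decomposition of the identity of $B(\web)$.

\subsubsection*{From webs to words}
Let $L_p\colon p\to1^k=(1,\dots,1)$ split every strand into strands of
thickness $1$. Iterating (a) gives $\one_p\prec L_pL_p^\dagger$. Let $T_n$
merge $n$ strands of thickness $1$ into one edge and split them again. Let
$s_i\colon1^k\to1^k$ be $T_2$ placed on the strands $i$ and $i+1$.

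Write $\web=V_1\cdots V_r$, where each $V_j\colon p_{j-1}\to p_j$ has at most
one vertex and $p_r=p_0$. Insert $L_{p_{j-1}}L_{p_{j-1}}^\dagger$ before each
$V_j$, and rotate the initial $L_{p_0}$ to the end. This reduces us to the
product of the webs $L_{p_{j-1}}^\dagger V_jL_{p_j}$. Up to isotopy and
associativity, each of them is a product of webs $T_n$ on disjoint groups of
strands. For $n\geq3$ and $L=L_{(n-1,1)}$, we have
\begin{equation}\label{eq:thin}
T_n\prec L^\dagger D_nL\prec L^\dagger S_nL\prec T_{n-1}\,s_{n-1}\,T_{n-1},
\end{equation}
with $T_{n-1}$ on the first $n-1$ strands. The middle step is (c), and the last
one applies (a) repeatedly to the front middle edge of $S_n$. By induction on
$n$, it remains to show that every word in the letters $s_i$ is good.

\subsubsection*{Words with a repeated letter}
The letters $s_i$ and $s_j$ commute up to isotopy if $|i-j|\geq2$. Furthermore,
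\begin{equation}\label{eq:moves}
s_js_j\prec s_j\qquad\text{and}\qquad
s_js_{j-1}s_j\prec s_{j-1}s_js_{j-1},\ s_j.
\end{equation}
The first relation follows from (b). For the second, place (d) between
$L_{(2,1)}^\dagger$ and $L_{(2,1)}$ to get $s_1s_2s_1\prec T_3,s_1$. Exchanging
front and back gives $s_2s_1s_2\prec T_3,s_2$, and $T_3\prec s_1s_2s_1$ by
\eqref{eq:thin}.

Both moves in \eqref{eq:moves} lower the sum of the indices of a word, and we
argue by induction on this sum. Take a word with a repeated letter and write it
on a circle. If $s_j$ is repeated, its occurrences cut the circle into at least
two arcs, which we call \emph{$j$-gaps}. For the largest such $j$, the letter
$s_{j+1}$ occurs at most once, so some $j$-gap contains no $s_{j+1}$.

Now take the smallest $j$ for which some $j$-gap contains no $s_{j+1}$. This
gap contains at most one $s_{j-1}$, since otherwise it would contain a
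$(j-1)$-gap without $s_j$. All its other letters commute with $s_j$. After a
rotation and commutations, the word therefore contains $s_js_j$ or
$s_js_{j-1}s_j$. It is good by \eqref{eq:moves} and induction.

\subsubsection*{Words without a repeated letter}
Let $\web$ be such a word. At a cross-section between two letters, let
$z_1,\dots,z_k$ be the variables of the strands. The sum $z_1+\dots+z_j$ is
unchanged when the cross-section passes a letter other than $s_j$. As $s_j$
occurs at most once, this sum equals the corresponding sum on the left boundary
or on the right one. So the boundary variables generate the ring $B(\web)$,
which means that $1$ generates it as a bimodule.

A bimodule map $\psi\colon B(\web)\to A_{1^k}$ is thus determined by $\psi(1)$.
Unzipping every letter and then decorating by $\psi(1)$ is a foam map with the
same value at $1$. Hence $\web$ is good. This completes the proof of
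Lemma~\ref{lem:main} and of Theorem~\ref{thm:main}.\qed

\begin{rmk}
No step divides by an integer. The same proof gives Theorem~\ref{thm:main} with
$\ZZ$ in place of $\QQ$ as the ring of scalars.
\end{rmk}

\end{document}
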